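# Lossless Rounding of a Directed Relaxation for Steiner Edge-Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given a digraph with a root, terminals, Steiner nodes and nonnegative arc costs, and we seek a cheap arc set that has $k$ arc-disjoint paths from the root to each terminal. The cut LP of this problem has an unbounded integrality ratio. We show that there is no loss at all on the fractional solutions that send no more flow out of any Steiner node than into it. A polynomial-time algorithm rounds each such solution to an integral one of no larger cost, for every $k$.

This extends the directed method of Khuller and Vishkin from spanning subgraphs to Steiner subgraphs. For the $k$-edge connected Steiner subgraph problem, it replaces Jain's bound of twice the cut LP by a bound that is never larger and may be half as large. We do not improve the worst-case factor of 2 for that problem.

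## 1 Introduction

In the *$k$-edge connected Steiner subgraph* problem, the input is an undirected multigraph $G=(V,E)$ with nonnegative edge costs and a set of terminals. The goal is a cheapest subgraph that has $k$ edge-disjoint paths between any two terminals. Each edge may be bought only once. The non-terminal nodes are called *Steiner nodes*. The best approximation guarantee known for $k\ge2$ is 2, due to Jain [14].

### 1.1 MAP, FAP and the Steiner problem

When $k=2$ and all nodes are terminals, we get the minimum-cost 2-ECSS problem. Its zero-one cost version is the Forest Augmentation Problem (FAP). FAP contains the Tree Augmentation Problem (TAP) and the Matching Augmentation Problem (MAP).

Cheriyan, Cummings, Dippel and Zhu [4] gave a $\frac53$-approximation for MAP, which was improved to $\frac{13}{8}$ in [9]. Guarantees below 2 are also known for:

- FAP [10, 12];
- weighted TAP [20, 21, 5], and tree augmentation through Steiner nodes [19];
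- 2-ECSS with positive costs of bounded ratio [13];
- 2-ECSS when all LP values are at most $\frac34-\epsilon$ [8].

### 1.2 Previous literature and possible approaches

For spanning problems there is a second way to obtain the factor 2, due to Khuller and Vishkin [15]. They replace each edge by two opposite arcs and compute a cheapest subgraph that is $k$-arc connected from a root. This directed problem has an integral LP [6]. Directed solutions of this kind are the starting point of the improvements in [20, 21, 10], because each arc is responsible only for the cuts that it enters.

With Steiner nodes, the directed problem contains set cover, even for $k=1$. Two tractable cases are known.

- Frank [7] proved integrality when every arc of positive cost ends at a terminal.
- Bang-Jensen, Frank and Jackson [1] proved a packing theorem for arborescences in digraphs whose Steiner nodes have in-degree at least their out-degree. It yields the case $k=1$ of our theorem, and also the case where an arc may be bought many times.

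For $k\ge2$ with unit capacities, a natural attempt is to split off the Steiner nodes and round on the terminals. This fails. Two of the chosen paths may share an arc, and that arc may be the only one entering some cut (Section 8).

### 1.3 Our results and techniques

Let $N=(V,A)$ be a loop-free digraph, possibly with parallel arcs. It has a root $r$, a nonempty set $R\subseteq V-r$ of terminals, and Steiner nodes $Z=V-R-r$. A *demand set* is a set $S\subseteq V-r$ that contains a terminal. A vector $x\in[0,1]^A$ is called

- *$k$-connected* if $x(\delta^-(S))\ge k$ for every demand set $S$;
- a *preflow* if $x(\delta^-(v))\ge x(\delta^+(v))$ for every $v\in Z$;
- *balanced* if $x(\delta^-(v))=x(\delta^+(v))$ for every $v\in Z$.

An arc set is $k$-connected if its incidence vector is.

**Theorem 1.1.** *There is a polynomial-time algorithm that, given costs $c\in\mathbb Q_{\ge0}^A$ and an integer $k\ge1$, finds a $k$-connected arc set $F$ with $c(F)\le c(x)$ for every $k$-connected preflow $x$, provided that such a preflow exists.*

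When $Z=\emptyset$, this is the classical integrality theorem for rooted connectivity. When $x$ is symmetric, it gives Jain's guarantee for the Steiner subgraph problem. The new content is that $x$ need not be symmetric: a path that is used in one direction only is paid for once. Section 7 gives the consequences.

Theorem 1.1 does not say that a polytope is integral, and the output need not be a preflow. In fact, there may be no integral $k$-connected preflow at all (Section 8).

Our main tool is a *closing step*. Given a tight set $W$, we duplicate some of its Steiner nodes. One copy carries the flow that ends in $W$, and the other carries the flow that leaves $W$. The two copies of an arc have separate capacities, so an arc of the input may be used twice. Tightness of $W$ ensures that such double use never reduces the connectivity. Once all the sets of a laminar family are closed, their equations and the balance equations together form a network flow system. We keep closing sets until the LP optimum is integral.

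The uncrossing arguments are in the style of [1, 14]. Growing a laminar family during rounding is related to the iterative refinement of [16].

**What is not proved.** Our aim was a guarantee below 2 for the 2-edge connected Steiner subgraph problem with arbitrary costs, and we fall short of it. Theorem 1.1 supplies the directed solution from which the known improvements for spanning problems start. We do not have the subsequent improvement step.

## 2 Preliminaries

For $y\in\mathbb R^A$ and disjoint node sets $S,T$, we write $y(S\to T)$ for the total value of the arcs from $S$ to $T$. We put
$$\rho_y(S)=y(\delta^-(S)),\qquad \mathrm{ex}_y(S)=y(\delta^-(S))-y(\delta^+(S)).$$
Note that $\mathrm{ex}_y(S)=\sum_{v\in S}\mathrm{ex}_y(v)$. We use the standard identity
$$\rho_y(S)+\rho_y(T)=\rho_y(S\cap T)+\rho_y(S\cup T)+y(S-T\to T-S)+y(T-S\to S-T).\tag{1}$$

A demand set $S$ is *tight* for $x$ if $\rho_x(S)=k$. Two sets *cross* if they intersect and neither contains the other.

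### 2.1 Closed sets and states

**Definition 2.1.** A demand set $W$ is *closed* if every arc leaving $W$ has a terminal as its tail. A *state* is a pair $(N,\mathcal L)$, where $\mathcal L$ is a laminar family of closed demand sets of $N$.

For a state $(N,\mathcal L)$, define
$$Q(N,\mathcal L)=\{x\in[0,1]^A:\ x\text{ is balanced, and }\rho_x(W)=k\text{ for all }W\in\mathcal L\}.$$
Let $P(N,\mathcal L)$ be the set of $k$-connected vectors in $Q(N,\mathcal L)$. An arc set is *good* for the state if it is $k$-connected and exactly $k$ of its arcs enter each $W\in\mathcal L$.

The *region* of $U\in\mathcal L\cup\{V\}$ is the set of Steiner nodes for which $U$ is the smallest member of $\mathcal L\cup\{V\}$ containing them.

### 2.2 Polynomial-time computations

The constraints of $P(N,\mathcal L)$ can be separated by minimum cut computations. Hence, an optimal vertex can be computed in polynomial time [11].

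## 3 Outline of the algorithm

> **Algorithm (outline).** Start with the state $(N,\emptyset)$.
>
> 1. Compute a vertex $x$ of $P(N,\mathcal L)$ of minimum cost. Delete all arcs of value zero.
> 2. If $x$ is integral, let $F$ be its support and go to step 4.
> 3. Find a tight set $W$ by Lemma 6.2. Apply the closing step of Section 5 to $W$, and go to step 1.
> 4. Undo the closing steps in reverse order, replacing each arc of $F$ by the arc from which it was copied. Output $F$.

Section 4 shows that balance can be restored at no cost. Section 5 shows that closing does not increase the LP value and can be undone. Section 6 shows that step 3 is always possible and is executed polynomially many times.

## 4 Pre-processing

**Lemma 4.1.** *For every $k$-connected preflow $x$, there is a $k$-connected balanced vector $y\le x$.*

*Proof.* Among the $k$-connected preflows $y\le x$, choose one that minimizes $y(A)$. Suppose that $\mathrm{ex}_y(v)>0$ for some $v\in Z$. Let $\mathcal T$ be the family of tight demand sets that contain $v$.

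Every arc with head $v$ and positive value enters a member of $\mathcal T$. Otherwise, we could decrease its value slightly and still have a $k$-connected preflow. In particular, $\mathcal T$ is nonempty.

We claim that $\mathcal T$ is closed under intersection. Let $S,T\in\mathcal T$ and $I=S\cap T$. If $I$ contains a terminal, then $I$ is tight by (1). Suppose instead that $I\subseteq Z$. Then $S-T$ and $T-S$ are demand sets, and
$$\rho_y(S-T)=\rho_y(S)-y(V-S\to I)+y(I\to S-T).$$
Add the symmetric equation for $T-S$. Since $(V-S)\cup(V-T)=V-I$, we get
$$\rho_y(S-T)+\rho_y(T-S)\le 2k-\mathrm{ex}_y(I)\le 2k-\mathrm{ex}_y(v)<2k.$$
This contradicts $k$-connectivity, and the claim follows.

Let $S$ be the smallest member of $\mathcal T$. Every positive arc with head $v$ has its tail outside $S$. Hence $\rho_y(S-v)\le\rho_y(S)-\mathrm{ex}_y(v)<k$. But $S-v$ is a demand set, a contradiction. ∎

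## 5 The closing step

Let $(N,\mathcal L)$ be a state and let $x\in P(N,\mathcal L)$. Let $W\notin\mathcal L$ be a tight demand set that crosses no member of $\mathcal L$. Let $Z_W$ be the set of Steiner nodes of $W$ that lie in no member of $\mathcal L$ contained in $W$.

The members of $\mathcal L$ are closed. Therefore, if an arc has its tail in $W$ and its head in $Z_W$ or outside $W$, then its tail is a terminal or lies in $Z_W$.

**Definition 5.1.** *Closing* $W$ produces the following pair $(N',\mathcal L')$.

1. For each $v\in Z_W$, add a Steiner node $v^\circ$. Let $Z^\circ$ be the set of these nodes. For a terminal $u\in W$, put $u^\circ=u$.
2. For each arc $uv$ with $u\in W$ and $v\in Z_W$, keep $uv$ and add a *copy* $u^\circ v^\circ$ of the same cost.
3. Replace each arc $vw$ with $v\in Z_W$ and $w\notin W$ by an arc $v^\circ w$ of the same cost.
4. Add $Z^\circ$ to every member of $\mathcal L$ that contains $W$. Then add $W$ itself, without $Z^\circ$, to the family.

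In $N'$, the set $W$ is closed, and the other members stay closed. So $(N',\mathcal L')$ is a state. Every arc of $N'$ has a natural *image* in $N$. We record three facts.

- **(F1)** The arcs of $N'$ with head in $W$ are exactly the arcs of $N$ with head in $W$.
- **(F2)** Every arc of $N'$ with head in $Z^\circ$ has its tail in $Z^\circ$ or at a terminal of $W$.
- **(F3)** Let $U\in\mathcal L\cup\{W\}$. Each arc entering $U$ in $N$ has exactly one preimage, and these preimages are the arcs entering the corresponding member of $\mathcal L'$.

### 5.1 The LP value does not increase

**Lemma 5.2.** *The polytope $P(N',\mathcal L')$ contains a point of cost at most $c(x)$.*

*Proof.* Form a digraph from $N$ by keeping only the arcs with head in $W$ and identifying $V-W$ into a root. The restriction of $x$ to this digraph is a $k$-connected preflow. By Lemma 4.1, it dominates a $k$-connected balanced vector $y$. Since $W$ is tight, $y$ agrees with $x$ on $\delta^-(W)$.

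Define $x'$ on the arcs of $N'$ as follows.

- An arc $a$ with head in $W$ gets $y_a$.
- The copy of an arc $a$ gets $x_a-y_a$.
- Every other arc gets the $x$-value of its image.

Then $x'\in[0,1]^{A'}$ and $c(x')\le c(x)$.

First we check that $x'$ is a preflow. The Steiner nodes of $W$ are balanced because $y$ is balanced, and those of $V-W$ are balanced because $x$ is. Consider $v\in Z_W$, and extend $y$ by zero to the arcs leaving $W$. The flow into $v^\circ$ equals $(x-y)(\delta^-(v))$, because $x-y$ vanishes on $\delta^-(W)$. By balance, this equals $(x-y)(\delta^+(v))$, which is at least the flow out of $v^\circ$.

Next we check that $x'$ is $k$-connected. Let $Y$ be a demand set of $N'$.

*Case 1: $Y\cap W$ contains a terminal.* By (F1), we have $\rho_{x'}(Y\cap W)\ge k$ and $\rho_{x'}(W)=k$. By (F2),
$$\rho_{x'}(Y\cup W)\ \ge\ \rho_{x'}(Y\cup W\cup Z^\circ)\ =\ \rho_x((Y\cap V)\cup W)\ \ge\ k.$$
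Now (1) gives $\rho_{x'}(Y)\ge k$.

*Case 2: $Y\cap W$ contains no terminal.* Let $Y_0=Y\cap(V-W)$ and $Y^\circ=Y\cap Z^\circ$. Then $Y_0$ is a demand set. Since $W$ is closed in $N'$, no arc goes from $Y\cap W$ to $Y_0\cup Y^\circ$. By (F2), no arc goes from $Y_0$ to $Y^\circ$. Hence
$$\rho_{x'}(Y)\ \ge\ \rho_{x'}(Y_0\cup Y^\circ)\ \ge\ \rho_{x'}(Y_0)+\mathrm{ex}_{x'}(Y^\circ)\ \ge\ \rho_x(Y_0)\ \ge\ k.$$

Finally, (F3) gives $\rho_{x'}(U)\le k$ for all $U\in\mathcal L'$. Apply Lemma 4.1 to $x'$. The resulting vector is balanced and $k$-connected, so it satisfies all these inequalities with equality. Thus it lies in $P(N',\mathcal L')$. ∎

### 5.2 Undoing the step

The image of an arc set may have fewer arcs than the set itself, since an arc and its copy have the same image. The next lemma shows that no connectivity is lost.

**Lemma 5.3.** *If $F'$ is good for $(N',\mathcal L')$, then its image $F$ is good for $(N,\mathcal L)$, and $c(F)\le c(F')$.*

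*Proof.* The cost bound is clear. By (F3), exactly $k$ arcs of $F$ enter each member of $\mathcal L\cup\{W\}$. Let $Y$ be a demand set of $N$.

*Case 1: $Y\cap W$ contains a terminal.* By (F1), $\rho_F(Y\cap W)\ge\rho_{F'}(Y\cap W)\ge k$. The arcs of $N'$ entering $Y\cup W\cup Z^\circ$ map injectively to arcs of $N$ entering $Y\cup W$. So $\rho_F(Y\cup W)\ge k$. Since $\rho_F(W)=k$, identity (1) gives $\rho_F(Y)\ge k$.

*Case 2: $Y\cap W$ contains no terminal.* Consider the demand set
$$Y'=(Y-W)\cup\{v^\circ: v\in Y\cap Z_W\}$$
of $N'$. The tail of an arc entering $Y'$ is one of the following:

- a node of $V-W$ outside $Y$;
- a terminal of $W$;
- a node $u^\circ\in Z^\circ$ with $u\notin Y$.

In each case, the image of the arc enters $Y$. An arc and its copy cannot both enter $Y'$, because the original has its head in $W$. So the images are distinct, and $\rho_F(Y)\ge\rho_{F'}(Y')\ge k$. ∎

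## 6 The rounding step

### 6.1 Finding a set to close

**Lemma 6.1.** *For every state, $Q(N,\mathcal L)$ is an integral polytope.*

*Proof.* We build an auxiliary digraph on the node set $Z\cup\mathcal L\cup\{V\}$. It has one arc (possibly a loop) for each arc $uv$ of $N$.

- Its head is $v$ if $v\in Z$. Otherwise, it is the smallest member of $\mathcal L\cup\{V\}$ that contains $v$.
- Its tail is $u$ if $u\in Z$. Otherwise, it is the smallest member of $\mathcal L\cup\{V\}$ that contains both $u$ and $v$.

For $W\in\mathcal L$, let $\widehat W$ consist of the Steiner nodes of $W$ and the members of $\mathcal L$ contained in $W$, including $W$ itself. The auxiliary arc of $uv$ has its head in $\widehat W$ exactly when $v\in W$. It has its tail in $\widehat W$ exactly when $u,v\in W$; for $u\in Z$, this holds because $W$ is closed.

Hence no auxiliary arc leaves $\widehat W$, and the arcs entering $\widehat W$ correspond to the arcs entering $W$. So $\rho_x(W)$ is the net inflow of $\widehat W$.

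It follows that the equations of $Q(N,\mathcal L)$ are equivalent to prescribing net inflow $0$ at each Steiner node and net inflow $k(1-m_W)$ at each node $W\in\mathcal L$. Here $m_W$ is the number of children of $W$ in $\mathcal L$. This is a network flow polytope with integral data. ∎

Let $x$ be a non-integral vertex of $P(N,\mathcal L)$. After the deletions in step 1, **every arc has positive value**, and $x$ is still a vertex.

By Lemma 6.1, $x$ is not a vertex of $Q(N,\mathcal L)$. By linear algebra, we can compute a vector $d\ne0$ such that:

- $d$ vanishes on the arcs of value one;
- $\mathrm{ex}_d(v)=0$ for all $v\in Z$;
- $\rho_d(U)=0$ for all $U\in\mathcal L$.

Call a tight demand set $S$ *new* if $\rho_d(S)\ne0$.

**Lemma 6.2.** *A new set that crosses no member of $\mathcal L$ can be found in polynomial time.*

*Proof.* Let $q$ be a common denominator of the entries of $x$, and put $\epsilon=1/(2q\|d\|_1)$. Both vectors $x\pm\epsilon d$ lie in $Q(N,\mathcal L)$, and they satisfy every cut constraint that is not tight for $x$. Since $x$ is a vertex of $P(N,\mathcal L)$, one of them violates a cut constraint. A minimum cut computation therefore gives a new set $S$.

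Suppose that $S$ crosses $U\in\mathcal L$. There are two cases.

- If $S\cap U$ contains a terminal, then by (1) both $S\cap U$ and $S\cup U$ are tight, and there is no arc between $S-U$ and $U-S$. Applying (1) to $d$ shows that $S\cap U$ or $S\cup U$ is new.
- If $S\cap U\subseteq Z$, then no arc goes from $S\cap U$ to $S-U$, because $U$ is closed. So $\delta^-(S-U)\subseteq\delta^-(S)$. Now $S-U$ is a demand set and all arcs are positive, so these two arc sets are equal. Hence $S-U$ is new.

Since $\mathcal L$ is laminar, each of $S\cap U$, $S\cup U$ and $S-U$ crosses only members that $S$ crosses, and none of them crosses $U$. So at most $|\mathcal L|$ replacements are needed. ∎

### 6.2 The number of closing steps

A closing step adds nodes and arcs, so termination needs an argument. The *trace* of a set $W$ is $W\cap R$. For a Steiner node $v$, let $\mathrm{src}(v)$ be the set of nodes of $R\cup\{r\}$ that reach $v$ by a path whose interior nodes are all Steiner nodes.

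**Lemma 6.3.** *Let $W$ be the set found by Lemma 6.2.*

*(a) No member of $\mathcal L$ that contains $W$ has the same trace as $W$.*

*(b) If some member of $\mathcal L$ contained in $W$ has the same trace as $W$, then $\mathrm{src}(v)\not\subseteq W$ for some $v\in Z_W$.*

*Proof.* (a) Suppose that $U\supseteq W$ is such a member. Then $B=U-W$ consists of Steiner nodes, and no arc goes from $B$ to $V-U$. So every vector $y$ with $\mathrm{ex}_y(B)=0$ satisfies
$$\rho_y(W)=\rho_y(U)+y(W\to B).$$
Taking $y=x$ shows that there is no arc from $W$ to $B$. Taking $y=d$ then gives $\rho_d(W)=0$, a contradiction.

(b) Let $W_1$ be the largest such member, so that $W=W_1\cup Z_W$. Suppose that $\mathrm{src}(v)\subseteq W$ for all $v\in Z_W$. Let $B$ be the set of all Steiner nodes $v\notin W_1$ with $\mathrm{src}(v)\subseteq W_1$. Then $Z_W\subseteq B$, and every arc entering $B$ has its tail in $W_1$. Therefore
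$$k\le\rho_x(W_1\cup B)=k-x(B\to W_1),$$
so no arc goes from $B$ to $W_1$. It follows that $\delta^-(W_1)\subseteq\delta^-(W)$. Both sets are tight and all arcs are positive, so these arc sets are equal. Hence $\rho_d(W)=\rho_d(W_1)=0$, a contradiction. ∎

**Proposition 6.4.** *Let $z$ be the number of Steiner nodes in the input. The algorithm performs $O(|R|^2(z+1))$ closing steps, and all its digraphs have polynomial size.*

*Proof.* Consider the closing of $W$. The set $Z_W$ lies in the region of the smallest member $U$ of $\mathcal L\cup\{V\}$ that contains $W$. After the step, $Z_W$ is the region of $W$, and $Z^\circ$ has replaced $Z_W$ in the region of $U$. By induction, each region contains at most one copy of each Steiner node of the input. Moreover, the arcs with a given head are copies of distinct input arcs. So each step adds at most $z$ nodes and at most as many arcs as the input has.

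Call the set $W$ *fresh* if its trace differs from the traces of all earlier members, and *repeated* otherwise. The traces form a laminar family on $R$, so fewer than $2|R|$ sets are fresh. Two members with the same trace are nested. Hence, by Lemma 6.3(a), a repeated set contains an earlier member with the same trace.

We claim that the set $U$ above is never a repeated set. Otherwise, $U$ properly contains a member $U_1$ with the same trace. By Lemma 6.3(a), the trace of $W$ is a proper subset of this trace. Then $W\subseteq U_1$ by laminarity, which contradicts the choice of $U$.

Let $\Phi$ be the sum of $|\mathrm{src}(v)|$ over the Steiner nodes $v$ in the regions of $V$ and of the fresh sets. Initially, $\Phi\le z(|R|+1)$. Deleting arcs does not increase $\Phi$.

Paths of $N'$ map to walks of $N$. So a closing step does not enlarge $\mathrm{src}(v)$ for any old node $v$. By (F2), it also gives $\mathrm{src}(v^\circ)\subseteq\mathrm{src}(v)\cap W$. There are two cases.

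- If $W$ is fresh, then $\Phi$ increases by at most $z(|R|+1)$.
- If $W$ is repeated, then each $v\in Z_W$ is replaced by $v^\circ$ in the sum. By Lemma 6.3(b), $\Phi$ decreases by at least one.

Since $\Phi\ge0$, at most $2|R|\,z(|R|+1)$ sets are repeated. ∎

*Proof of Theorem 1.1.* Let $x$ be a $k$-connected preflow. By Lemma 4.1, the first LP has value at most $c(x)$. By Lemma 5.2, every later LP is feasible and has no larger value. By Lemma 6.2 and Proposition 6.4, the algorithm reaches an integral vertex in polynomial time.

The support of that vertex is good for the final state. Applying Lemma 5.3 repeatedly, we obtain a $k$-connected arc set of the input digraph of cost at most $c(x)$. ∎

## 7 Consequences

**Corollary 7.1.** *Every $k$-connected preflow is a convex combination of $k$-connected arc sets.*

*Proof.* Theorem 1.1 holds for every nonnegative cost vector. By separation, the preflow dominates a convex combination of $k$-connected arc sets. Supersets of such sets are again $k$-connected, and the preflow is at most one on each arc. So equality can be achieved. ∎

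Now consider an instance $G$ of the $k$-edge connected Steiner subgraph problem. Choose one terminal as the root, and replace each edge by two opposite arcs of the same cost. Let $\mathrm{dir}(G)$ be the minimum cost of a $k$-connected preflow in this digraph, and let $\mathrm{lp}(G)$ be the value of the undirected cut LP.

**Corollary 7.2.** *A $k$-edge connected Steiner subgraph of cost at most $\mathrm{dir}(G)$ can be found in polynomial time, and $\mathrm{dir}(G)\le2\,\mathrm{lp}(G)$.*

*Proof.* Take the edges underlying the arc set given by Theorem 1.1. For the inequality, give both arcs of each edge its value in an optimal solution of the cut LP. The resulting vector is balanced and $k$-connected. ∎

For $k=2$, the saving over the factor 2 can be read off an optimal solution. Consider a sequence of edge-disjoint trails, called *ears*, that together visit all the terminals. Each ear starts and ends at the root or at terminals visited by earlier ears, and it visits at least one new terminal. The *end segments* of an ear are its part before the first visit to a new terminal and its part after the last such visit.

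**Corollary 7.3.** *Let $k=2$. Suppose that an optimal solution is the union of such a sequence of ears, and that the end segments account for a fraction $\gamma$ of its cost. Then the algorithm of Corollary 7.2 returns a solution of cost at most $(2-\gamma)\,\mathrm{opt}$.*

*Proof.* Direct each end segment toward the interior of its ear, and take both arcs of every other edge. This vector is balanced and has cost $(2-\gamma)\,\mathrm{opt}$. Each new terminal is reached by two arc-disjoint walks from the root or from terminals of earlier ears. By induction on the ears, the vector is 2-connected. ∎

In particular, the algorithm is exact when $\gamma=1$. Our last consequence concerns directed instances.

**Corollary 7.4.** *Suppose that the arcs of $N$ come in opposite pairs, and that the two costs in each pair are within a factor $\beta$ of each other. Then there is a $(1+\beta)$-approximation algorithm for finding a cheapest $k$-connected arc set.*

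*Proof.* Add to an optimal solution the partner of each of its arcs. The result is balanced and $k$-connected, and its cost is at most $(1+\beta)\,\mathrm{opt}$. Now apply Theorem 1.1. ∎

By comparison, running Jain's algorithm on the underlying graph and buying both arcs of each chosen edge gives the bound $2(1+\beta)$.

## 8 Appendix: Examples

**The preflow condition is needed.** Given a set cover instance, join the root to a Steiner node for each set by an arc of cost one. Join each set to its elements, which are the terminals, by arcs of cost zero. For $k=1$, the cut LP is the set cover LP, whose integrality ratio is logarithmic. See [17, 3] for the approximability of instances of this quasi-bipartite type.

**Rounding on the terminals fails.** Take a root $r$, a Steiner node $s$ and a terminal $t$, with $k=2$. There is one arc $rs$ and there are two arcs $st$, all of cost zero. There is also an arc $rt$ of cost one. The two cheapest $r,t$ paths have cost zero, but they share $rs$, so their union is not 2-connected.

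**The output cannot be required to be a preflow.** Start from the Petersen graph with each edge replaced by two opposite arcs. Split one node into the root $r$, which keeps the outgoing arcs, and a terminal $t$, which keeps the incoming arcs. The other nine nodes are terminals.

For each node $v\ne t$, add a Steiner node $s_v$ and an arc $vs_v$, and move the tails of the three old arcs leaving $v$ to $s_v$. Give the new arcs value $1$ and the old arcs value $\frac13$. This vector is balanced. It is 1-connected because the Petersen graph is 3-edge connected.

In an integral preflow, each $s_v$ has at most one outgoing arc. So an integral 1-connected preflow would contain a path from $r$ through all ten terminals, ending at $t$. This would give a Hamiltonian cycle of the Petersen graph, and there is none.
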